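\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bD}{\mathbf D}
\newcommand{\bL}{\mathbf L}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{Nonintegrability of the trapped Gross--Pitaevskii equation\\
with Feshbach resonance management}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Painlev\'e test selects the couplings for which the one-dimensional
Gross--Pitaevskii equation with a parabolic potential reduces to the standard
nonlinear Schr\"odinger equation. Failure of the test does not exclude hidden
conservation laws. We exclude them when the potential is confining. If the
coupling is bounded, has nonzero mean, and has no harmonic at a nonzero
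multiple of the breathing frequency, the equation has at most five independent
integrals of motion, whether local or nonlocal, convergent or formal. For
constant coupling the bound is attained, and we determine all formal integrals.
For a periodic profile with nonzero mean, infinitely many harmonics and a
generic period, the only analytic integrals are functions of the mass and the
two centre-of-mass integrals. The main step is a classification of all
polynomial conserved quantities of the associated resonant system.
\end{abstract}

\section{Introduction}

A cigar-shaped Bose--Einstein condensate is modelled by the one-dimensional
Gross--Pitaevskii (GP) equation. Near a Feshbach resonance the interaction
strength can be varied in time \cite{kev}. With a parabolic potential the
equation takes the dimensionless form
\begin{equation}\label{gp}
iu_t+u_{xx}+g(t)|u|^2u+V_0x^2u=0,\qquad x\in\mathbb R .
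\end{equation}
The potential is expulsive for $V_0>0$ and confining for $V_0<0$.

Zhao, Chai and Luo \cite{zcl} applied the Painlev\'e test of Weiss, Tabor and
Carnevale (WTC) \cite{wtc} to Eq.~\eqref{gp} and obtained the condition
\begin{equation}\label{wtc}
(1/g)''=4V_0/g ,
\end{equation}
which agrees with the Lax-pair condition of Ref.~\cite{shb}. Under this
condition they mapped Eq.~\eqref{gp} to the standard nonlinear Schr\"odinger
(NLS) equation by a point transformation. The case $V_0=0$ had been treated in
Ref.~\cite{hy}. \"Ozemir and G\"ung\"or \cite{og} later extended both the test
and the transformation to general coefficients depending on $x$ and $t$.

These results do not say whether an equation that fails the test can still have
infinitely many conserved quantities, possibly nonlocal ones. The question
matters most in a trap. For $V_0<0$ every solution $g$ of Eq.~\eqref{wtc} has
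poles, so no bounded nonzero coupling passes the test for all time. Even for
constant $g$, integrability was recorded as an open question in
Ref.~\cite{gar}. The equation is generally believed to be nonintegrable,
although its simulated dynamics is quasi-periodic to high accuracy
\cite{bland}, and we know of no earlier proof. The analogous question for
trapped hard rods is studied in Ref.~\cite{sdm}.

In this paper we prove nonintegrability. Let $V_0=-\omega^2$ with $\omega>0$,
and let $g$ be real, measurable and bounded on $[0,\infty)$, with
\begin{equation}\label{nr}
\lim_{t\to\infty}\frac1t\int_0^t g(\tau)e^{-4im\omega\tau}d\tau=
\begin{cases}\bar g\ne0,&m=0,\\ 0,&m\in\mathbb Z\setminus\{0\}.\end{cases}
\end{equation}
Here $4\omega$ is the breathing frequency of the trap. Condition \eqref{nr}
holds for every nonzero constant. It also holds for every periodic profile of
nonzero mean, apart from countably many periods. We show that under this
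condition \emph{Eq.~\eqref{gp} has at most five independent integrals of
motion}. An integral is only required to have an expansion in powers of $u$ and
$u^*$ whose coefficients stay bounded in time. We assume neither locality nor
convergence, and the trap and the modulation need not be weak.

We test the lowest terms of an integral against resonances, an idea due to
Poincar\'e and developed for wave equations by Zakharov and Schulman \cite{zs}.
This leads to the resonant system of Hani and Thomann \cite{ht} and Fennell
\cite{fen}, for which five conserved quantities are known \cite{fen}. The new
step is to prove that these five generate all its polynomial conserved
quantities. The passage from lowest terms back to integrals is a version of
Ziglin's lemma \cite{zig}.

Section 2 defines the integrals and derives a necessary condition on their
lowest terms. Section 3 solves this condition and proves the bound. In Sec.~4
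we list all integrals in two cases and explain why the potential must not be
expulsive.

\section{A conservation-law test for the GP equation with Feshbach resonance
management}

We treat $u$ and $v=u^*$ as independent functions in the Schwartz space $\cS$.
Write $u=\sum u_nh_n$ and $v=\sum v_nh_n$, where $h_n$ are the normalized
Hermite functions, $(-\partial_x^2+x^2)h_n=(2n+1)h_n$. A point $(u,v)$ is
called \emph{finite} if only finitely many of its coordinates are nonzero. Let
$\Sigma^s$ be the space with squared norm $\sum(2n+1)^s|u_n|^2$. Picard
iteration gives the flow $\Phi_t$ of Eq.~\eqref{gp}, from time $0$ to time $t$,
as a formal power series on $\cS\times\cS$.

A \emph{formal integral} is a series $F(t)=\sum_{d\ge0}F_d(t)$, $t\ge0$, where
$F_d(t)$ is a continuous homogeneous polynomial of degree $d$ on
$\cS\times\cS$, such that
\begin{itemize}
\item[(i)] $F(t)\circ\Phi_t=F(0)$ for all $t$;
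\item[(ii)] the coefficient of each monomial in the $u_n,v_n$ is a bounded
function of $t$.
\end{itemize}
Some condition like (ii) is necessary, because $\Phi_t^{-1}$ produces
quantities satisfying (i) for any equation. Condition (ii) holds automatically
if $F$ is independent of $t$, or continuous and periodic in $t$.

The integral is \emph{analytic} if, for some $s\ge1$ and $C$, we have
$|F_d(t)|\le C^{d+1}$ on the unit ball of $\Sigma^s\times\Sigma^s$ for all $d$
and $t$. Integrals $F^1,\dots,F^r$ are \emph{independent} if some $r\times r$
Jacobian minor of $F^1(0),\dots,F^r(0)$ in the variables $u_n,v_n$ is a nonzero
series. The \emph{lowest term} of $F\neq0$ is its first nonzero $F_d(0)$.
Formal integrals form an algebra, and so do analytic ones. The standard NLS
equation has infinitely many independent analytic integrals in this sense.

Now let $V_0<0$ and rescale so that $\omega=1$. Define
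\[
C_{abcd}=\sqrt{2\pi}\int h_ah_bh_ch_d\,dx,\qquad
\cZ=\frac12\sum C_{abcd}u_au_bv_cv_d=\sqrt{\frac\pi2}\int u^2v^2dx,
\]
\[
N=\sum u_nv_n,\quad E=\sum nu_nv_n,\quad
\zeta_+=\sum\sqrt{n+1}\,u_{n+1}v_n,\quad
\zeta_-=\sum\sqrt{n+1}\,u_nv_{n+1}.
\]
With the bracket $\{F,G\}=\sum(F_{u_n}G_{v_n}-F_{v_n}G_{u_n})$, Eq.~\eqref{gp}
reads $\dot F=-i\{F,H\}$, where
\[
H=2E+N-g(t)\cZ/\sqrt{2\pi}.
\]

Give $u_n$ the \emph{level} $n$ and $v_n$ the level $-n$. By parity,
$\cZ=\sum_{m\in\mathbb Z}Z_m$ with $Z_m$ of level $2m$. The resonant
Hamiltonian is $Z=Z_0$. The functions $\zeta_\pm$ are combinations of
$\int xuv\,dx$ and $\int vu_x\,dx$. Thus $N$ and $\zeta_\pm$ commute with
$\cZ$, and, by separating levels, with every $Z_m$. Also $\{Z_m,E\}=2mZ_m$.
Consequently
\begin{equation}\label{three}
N,\qquad e^{2it}\zeta_+,\qquad e^{-2it}\zeta_-
\end{equation}
are analytic integrals for every $g(t)$. They are the mass and the two
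centre-of-mass integrals. Moreover, $Z$ commutes with the algebra
\[
\cC=\C[N,\zeta_+,\zeta_-,E,Z].
\]

Let $G=F_d(0)$ be the lowest term of a formal integral, and let $\Phi^0_t$ be
the linear flow. Since $Z_m\circ\Phi_t^0=e^{-4imt}Z_m$, the map
$\Phi^0_{-t}\circ\Phi_t$ is the flow of the quartic Hamiltonian
$-g(t)\sum e^{-4imt}Z_m/\sqrt{2\pi}$. The terms of degree at most $d$ in (i)
give $F_j(t)=0$ for $j<d$ and $F_d(t)\circ\Phi^0_t=G$. The terms of degree
$d+2$ give
\begin{equation}\label{next}
F_{d+2}(t)\circ\Phi^0_t-F_{d+2}(0)
=\frac{-i}{\sqrt{2\pi}}\sum_m I_m(t)\{G,Z_m\},\qquad
I_m(t)=\int_0^tg(\tau)e^{-4im\tau}d\tau .
\end{equation}
At any point of $\cS\times\cS$ the numbers $\{G,Z_m\}$ are the Fourier
coefficients of the smooth periodic function
$\tau\mapsto\{G,\cZ\circ\Phi^0_\tau\}$, so they are absolutely summable. At a
finite point the left side of Eq.~\eqref{next} is bounded in $t$, by (ii).
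Divide by $t$ and use Eq.~\eqref{nr} and dominated convergence. We find that
the lowest term of every formal integral satisfies
\begin{equation}\label{test}
\{G,Z\}=0 .
\end{equation}

To solve this equation we need two classical families of coefficients. The
generating function of the Hermite functions and a Gaussian integral give
\[
\sum C_{abc0}\frac{s_1^as_2^bs_3^c}{\sqrt{a!\,b!\,c!}}
=\exp\Big(-\frac{(s_1-s_2)^2}4-\frac{s_3^2}4+\frac{(s_1+s_2)s_3}2\Big).
\]
Setting $s_3=0$ shows that, for $a+b=2m$, the coefficient $C_{ab00}$ is nonzero
and has sign $(-1)^{m+b}$. The terms with $c=a+b$ sum to
\[
e^{(s_1+s_2)s_3/2}\sum_j\frac{((s_1-s_2)s_3/4)^{2j}}{j!^2}
=\frac1{2\pi}\int_0^{2\pi}e^{s_3(s_1\cos^2\theta+s_2\sin^2\theta)}d\theta .
\]
Expanding the right side, we obtain
\begin{equation}\label{coef}
C_{a,b,a+b,0}=\beta_a\beta_b\sqrt{\frac{a!\,b!}{(a+b)!}},\qquad
\beta_n=4^{-n}\binom{2n}n .
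\end{equation}
The sequence $\beta_n$ decreases strictly to $0$, and
$\beta_{n+1}/\beta_n=(2n+1)/(2n+2)\to1$.

\section{Nonintegrability}

We now show that every solution of Eq.~\eqref{test} lies in $\cC$. The argument
is algebraic. It takes place in the ring $\mathcal P$ of all finite or infinite
sums of monomials in the $u_n,v_n$ of bounded degree, with arbitrary complex
coefficients. An element of $\mathcal P$ is determined by its values at finite
points, so $\mathcal P$ is an integral domain. At a finite point, an element of
a single level has only finitely many nonzero partial derivatives. Brackets
with such an element are therefore defined and obey the usual rules.

Equation \eqref{test} splits according to the degree in $u$, the degree in $v$
and the level. Until Step 6 we take a solution $G\ne0$ of degree $k$ in $u$,
of degree $k'$ in $v$, and of a single level. Step 1 reduces the problem to a
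triangular quadratic vector field $D$. Steps 2--4 find the symmetries of $D$ of
bounded degree, and Steps 5 and 6 return to $G$.

\head{Step 1: Expansion at the ground state.}
Where $v_0\ne0$ we use the coordinates $v_0$, $N$ and
\[
w_n=-\beta_n\sqrt{n!}\,u_nv_0,\qquad
p_n=-\frac{v_n}{\beta_n\sqrt{n!}\,v_0},\qquad n\ge1 .
\]
Their only nonzero brackets are $\{w_n,p_n\}=1$ and $\{N,v_0\}=v_0$, and
$u_0v_0=N-\sum w_np_n$. We have $G=v_0^{k'-k}\hat G(N,w,p)$, where $\hat G$ has
degree at most $2k+k'$. Hence
\begin{equation}\label{red}
\{G,Z\}=v_0^{k'-k}\big(\{\hat G,\hat Z\}+(k-k')\hat G\,\partial_N\hat Z\big).
\end{equation}
By homogeneity, $G$ is determined by $\hat G|_{N=1}$.

Assign the \emph{orders} $1$ and $2$ to $w_1$ and $p_1$, and the orders $0$ and
$3$ to $w_n$ and $p_n$ for $n\ge2$. The bracket lowers the total order by $3$.
We call the part of lowest order of $\hat G|_{N=1}$ the \emph{principal part}
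of $G$.

Put $\mu_n=1-2\beta_n$, and note that $\mu_1=0$. Terms of $Z$ containing
$v_cv_d$ with $c,d\ge1$ have order at least $4$. The other terms are given by
Eq.~\eqref{coef}. Up to terms of order at least $4$,
\[
\hat Z=\frac{N^2}2-\sum_{n\ge2}p_n\Big(N\mu_nw_n
+\beta_n\sum_{\substack{a+b=n\\a,b\ge2}}w_aw_b\Big).
\]
On the ordinary polynomial ring $R=\C[w_2,w_3,\dots]$ define derivations $D$
and $L$ by
\begin{equation}\label{D}
Dw_n=\mu_nw_n+\beta_n\sum_{\substack{a+b=n\\a,b\ge2}}w_aw_b,\qquad Lw_n=nw_n .
\end{equation}
Let $\bD=\sum_{n\ge2}p_nDw_n$ and $\bL=\sum_{n\ge2}p_nLw_n$. Then
$\{\bL,\bD\}=0$, and $\{P,\bD\}=DP$ for $P\in R$. Taking the lowest order in
Eq.~\eqref{red}, we see that the principal part $f$ of $G$ satisfies
\begin{equation}\label{princ}
\{f,\bD\}=(k-k')f .
\end{equation}

\head{Step 2: Linearization of $D$.}
We have $\mu_2=1/4$, $\mu_3=3/8$ and $\mu_n\uparrow1$. The increments
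$\mu_{n+1}-\mu_n=\beta_n/(n+1)$ decrease strictly. Thus $\mu_2/2=\mu_3/3$, and
$\mu_n/n$ decreases strictly for $n\ge3$. It follows that
\[
\mu_{a+b}<\mu_a+\mu_b\qquad(a,b\ge2).
\]

Let $R_n$ be the finite-dimensional part of $R$ of level $n$. For $n\ge2$, its
monomials of degree at least two span a $D$-invariant subspace. On this
subspace $D$ is triangular, with eigenvalues
$\mu_{a_1}+\dots+\mu_{a_j}>\mu_n$. So there is a unique
\[
y_n=w_n+(\text{terms of degree}\ge2)\in R_n\qquad\text{with}\qquad
Dy_n=\mu_ny_n .
\]
The $y_n$ are polynomial coordinates on $R$. In particular $D$ is
diagonalizable, and its eigenvalues on $R_n$ are at least $1/4$ for $n\ge2$.
In Steps 3--5, ``degree'' on $R$ always means degree in the variables $w$.

\head{Step 3: Coupling to a high mode.}
Write $\partial_m=\partial/\partial y_m$ and $\delta_m=\partial/\partial w_m$,
and put
\[
A_l(m)=\partial_mw_{m+l}\in R_l,\qquad B_l(m)=\delta_my_{m+l}\in R_l .
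\]
Then $A_0=B_0=1$ and $A_1=B_1=0$. The chain rule gives
\begin{equation}\label{chain}
\delta_m=\sum_{a\ge0}B_a(m)\partial_{m+a},\qquad
\sum_{a=0}^lB_a(m)A_{l-a}(m+a)=0\quad(l\ge1).
\end{equation}
In all the asymptotic formulas below, $l\ge2$ is fixed and $m\to\infty$, so
they hold in a fixed finite-dimensional space.

Since $\partial_mD=(D+\mu_m)\partial_m$, applying $\partial_m$ to
Eq.~\eqref{D} with $n=m+l$ gives
\[
(D+\mu_m-\mu_{m+l})A_l(m)=2\beta_{m+l}\sum_{a=2}^lw_aA_{l-a}(m).
\]
The operator on the left tends to $D$, which is invertible on $R_l$. By
induction on $l$, and then by Eq.~\eqref{chain},
\begin{equation}\label{AB}
A_l(m)=2\beta_m\big(D^{-1}w_l+o(1)\big),\qquad
B_l(m)=-2\beta_m\big(D^{-1}w_l+o(1)\big).
\end{equation}

For an integer $j\ge0$ we have
\[
\delta_m(D+j)^{-1}w_{m+l}
=\sum_{a=0}^lB_a(m)(D+j+\mu_{m+a})^{-1}A_{l-a}(m+a).
\]
The terms with $0<a<l$ are $O(\beta_m^2)$. The two remaining terms give
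\begin{equation}\label{res}
\frac{\delta_m(D+j)^{-1}w_{m+l}}{2\beta_m}\longrightarrow
\Big(\frac1{D+j+1}-\frac1{j+1}\Big)D^{-1}w_l=-\frac{(D+j+1)^{-1}w_l}{j+1}.
\end{equation}
We deduce that
\begin{equation}\label{grow}
\deg\,(D+j)^{-1}w_n\to\infty\quad(n\to\infty)\qquad\text{for every }j\ge0 .
\end{equation}
Indeed, all these degrees are at least $1$. Suppose that for every $j$ they are
eventually at least $d$. Given $j$, fix $l$ with
$\deg(D+j+1)^{-1}w_l\ge d$. Equation \eqref{res} then shows that
$\deg(D+j)^{-1}w_{m+l}\ge d+1$ for all large $m$.

\head{Step 4: Symmetries of bounded degree.}
\emph{Let $Y$ be a derivation of $R$ that changes the level by a fixed integer
$q$. Suppose that $[D,Y]=\lambda Y$ for a constant $\lambda$, and that
$\sup_n\deg Yw_n<\infty$. Then $Y\in RL+RD$.}

To prove this, introduce the finite-dimensional space
$W=\{c\in R_q:Dc=\lambda c\}$, with $R_q=0$ for $q<0$. We first claim that
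\begin{equation}\label{diag}
Yy_n=\kappa_ny_n,\qquad\kappa_n\in W,\qquad\text{for all large }n .
\end{equation}
Each monomial $y_{a_1}\cdots y_{a_j}$ of $Yy_n$ satisfies
\[
\sum a_i=n+q,\qquad\sum\mu_{a_i}=\mu_n+\lambda .
\]
The second equation bounds $j$. Suppose that, for infinitely many $n$, one of
these monomials does not contain $y_n$. Pass to a subsequence along which $j$
is constant and each $a_i$ is either constant or tends to infinity. Subtracting
from the second equation its limit gives
\[
\sum_{i:\,a_i\to\infty}\beta_{a_i}=\beta_n .
\]
For large $n$, each term is at least $\beta_{n+q}>\beta_n/2$. So there is
exactly one term, and its index is $n$. This contradiction proves
Eq.~\eqref{diag}.

The $\kappa_n$ and the finitely many exceptional $Yy_n$ involve only finitely
many variables. Hence $\partial_mY=(Y+\kappa_m)\partial_m$ for large $m$. For a
rational function $r$ without poles in $(0,\infty)$, Eq.~\eqref{chain} then
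yields
\begin{equation}\label{master}
\delta_mYr(D)w_{m+l}
=\sum_{a=0}^lB_a(m)\,(Y+\kappa_{m+a})\,r(D+\mu_{m+a})A_{l-a}(m+a).
\end{equation}
We use this identity three times. For $c\in W$, the derivations $cL$ and $cD$
satisfy the hypotheses on $Y$, with $\kappa_n=nc$ and $\kappa_n=\mu_nc$
respectively. We may therefore subtract them from $Y$. At each stage $K$
denotes a bound for $\deg Yw_n$, and $\Pi$ is the projection onto the monomials
in $w$ of degree at least $K$.

\smallskip
(a) \emph{After subtracting some $cL$, we have $\kappa_{m+1}-\kappa_m\to0$.}
Take $r=1$. The left side of Eq.~\eqref{master} has degree less than $K$. By
Eq.~\eqref{chain}, we can replace $\kappa_{m+a}$ by $\kappa_{m+a}-\kappa_m$ on
the right. Equation \eqref{AB} gives
\begin{equation}\label{a}
\Pi\big[YD^{-1}w_l-(\kappa_{m+l}-\kappa_m)D^{-1}w_l\big]
=o\Big(1+\max_{0\le a\le l}\|\kappa_{m+a}-\kappa_m\|\Big).
\end{equation}
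By Eq.~\eqref{grow}, there is $l_0\ge2$ such that
$c\mapsto\Pi(cD^{-1}w_l)$ is injective on $W$ for every $l\ge l_0$.

Let $M_m$ be the diameter of $\{\kappa_m,\dots,\kappa_{m+2l_0}\}$. By
Eq.~\eqref{a}, two of these elements whose indices differ by at least $l_0$ are
within $C+o(M_m)$ of each other, with $C$ independent of $m$. Every index in
this window is at distance at least $l_0$ from one of the two endpoints. Thus
$M_m\le3C+o(M_m)$, and $M_m$ is bounded.

The right side of Eq.~\eqref{a} is therefore $o(1)$, and
$\kappa_{m+l}-\kappa_m$ converges for each $l\ge l_0$. Comparing $l$ and $l+1$
shows that $\kappa_{m+1}-\kappa_m$ tends to some $c\in W$. Replace $Y$ by
$Y-cL$. For the new $Y$, Eq.~\eqref{a} also shows that
\begin{equation}\label{a2}
\deg YD^{-1}w_l<K\qquad\text{for all }l\ge2 .
\end{equation}

(b) \emph{After further subtracting some $c'D$, we have $\kappa_m\to0$.}
Take $r(z)=1/z$. By Eq.~\eqref{a2}, the left side of Eq.~\eqref{master} again
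has degree less than $K$. Using $\kappa_{m+a}-\kappa_m\to0$ and
$(D+1)^{-1}D^{-1}-D^{-1}=-(D+1)^{-1}$, we get
\[
\Pi\big[Y(D+1)^{-1}D^{-1}w_l-\kappa_m(D+1)^{-1}w_l\big]=o(1+\|\kappa_m\|).
\]
By Eq.~\eqref{grow}, we can choose $l$ with $\deg(D+1)^{-1}w_l\ge K$. It follows
first that $\kappa_m$ is bounded, and then that it tends to some $c'\in W$.
Replace $Y$ by $Y-c'D$.

\smallskip
(c) \emph{If $\kappa_m\to0$, then $Y=0$.}
Let $r_0=1$ and $r_j(z)=1/[z(z+1)\cdots(z+j-1)]$, so that
$r_{j+1}(z)=r_j(z+1)/z$. Since $Y$ annihilates constants, the term $a=l$ of
Eq.~\eqref{master} is now $o(\beta_m)$. Only the term $a=0$ contributes to the
limit
\[
\frac{\delta_mYr_j(D)w_{m+l}}{2\beta_m}\longrightarrow Yr_{j+1}(D)w_l .
\]
The operator $\delta_m$ lowers the degree by at least one. By induction on $j$,
\[
\deg Yr_j(D)w_n\le K-j\qquad\text{for all }n\ge2 .
\]
Thus $Y$ annihilates every $r_{K+1}(D)w_n$. This polynomial is a nonzero
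multiple of $w_n$ plus a polynomial in the earlier variables. These polynomials
generate $R$, so $Y=0$. This completes Step 4.

\head{Step 5: The principal part.}
Write the principal part as $\sum w_1^ap_1^bf_{ab}$, where $f_{ab}$ does not
involve $w_1,p_1$. Each $f_{ab}$ satisfies Eq.~\eqref{princ}, has a single
level, and is homogeneous in $p$. Let $\varphi$ be a nonzero $f_{ab}$, of
degree $e$ in $p$. We claim that
\begin{equation}\label{form}
\varphi=\sum_{j=0}^eb_j\bL^j\bD^{e-j},\qquad b_j\in R .
\end{equation}

For $e=0$ this holds because $\varphi$ has a single level. For $e\ge1$ define
\[
\varphi[P_1,\dots,P_e]=\{P_1,\{P_2,\dots\{P_e,\varphi\}\dots\}\}\in R,
\qquad P_i\in R .
\]
This is the symmetric multilinear form associated with $e!\,\varphi$, evaluated
on $dP_1,\dots,dP_e$. For fixed $m_1,\dots,m_{e-1}$, consider the derivation
$Y=\varphi[y_{m_1},\dots,y_{m_{e-1}},\,\cdot\,]$. It changes the level by a
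fixed amount, and $\deg Yw_n\le\deg\varphi+\sum\deg y_{m_i}$. The Jacobi
identity and Eq.~\eqref{princ} give
\[
[D,Y]=\Big(k-k'+\sum\mu_{m_i}\Big)Y .
\]
By Step 4, $Y\in RL+RD$.

The $dy_m$ form a basis of the differentials of $R$. Hence, over the fraction
field of $R$, the multilinear form vanishes as soon as one argument annihilates
both $L$ and $D$. This gives Eq.~\eqref{form} with rational coefficients $b_j$.
For $3\le m<n$,
\[
Ly_m\,Dy_n-Ly_n\,Dy_m=(m\mu_n-n\mu_m)y_my_n\ne0 .
\]
So $\bL$ and $\bD$ are independent linear forms in $p$, and evaluation on
$y_m,y_n$ shows that $b_j\in R[1/(y_my_n)]$. Taking $(m,n)=(3,4)$ and $(5,6)$
gives $b_j\in R$.

Equation \eqref{princ} now says that $Db_j=(k-k')b_j$. The eigenvalues of $D$
are nonnegative, so $k\ge k'$. Exchanging $u$ and $v$ preserves
Eq.~\eqref{test}, so also $k'\ge k$. Hence $k=k'$, and the $b_j$ are constants.
We have shown that
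\begin{equation}\label{four}
\text{the principal part of $G$ lies in }\C[w_1,p_1,\bL,\bD].
\end{equation}

\head{Step 6: Counting.}
For $k=k'$ the principal part has order at most $9k$, and it has the same level
as $G$. The generators in Eq.~\eqref{four} have orders $1,2,3,3$. Filtering by
order, we see that the solutions of degree $2k$, over all levels together, form
a space of dimension $O(k^4)$. The space of all solutions of degree at most $n$
therefore has dimension $O(n^5)$.

Consider the five-dimensional affine slice
\[
v=h_2+h_5,\qquad u=h_0+u_1h_1+u_2h_2+u_3h_3+u_5h_5+u_{10}h_{10}.
\]
On it we have
\[
N=u_2+u_5,\quad E=2u_2+5u_5,\quad\zeta_+=\sqrt3\,u_3,\quad\zeta_-=\sqrt2\,u_1,
\]
and $Z$ equals $C_{5,5,10,0}\,u_{10}$ plus a polynomial in $u_1,u_2,u_3,u_5$.
By Eq.~\eqref{coef}, these five functions are polynomial coordinates on the
slice. In particular they are independent.

Given any solution $G$, subtract an element of $\cC$ so that $G$ vanishes on
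the slice. Suppose that $G\ne0$. A nontrivial relation $\sum a_jG^j=0$ with
$a_j\in\cC$ could be divided by a power of $G$ to make $a_0\ne0$. Restriction to
the slice would then give $a_0=0$. So $G$ and the five generators of $\cC$ are
algebraically independent. Their monomials give at least $cn^6$ linearly
independent solutions of degree at most $n$, for some $c>0$. This contradicts
the bound $O(n^5)$, and we have proved the following.

\begin{theorem}\label{t1}
An element of $\mathcal P$ Poisson commutes with the resonant Hamiltonian $Z$
if and only if it is a polynomial in $N,\zeta_+,\zeta_-,E,Z$.
\end{theorem}

We return to the GP equation. Suppose that $F^1,\dots,F^6$ are independent
formal integrals, and evaluate them at $t=0$. Let $\nu(\cdot)$ denote the
degree of the lowest term of a series, and let $\Delta\neq0$ be a Jacobian
minor. For a polynomial $P$ in six variables, the chain rule and Cramer's rule
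give
\[
\nu\big((\partial_iP)(F^1,\dots,F^6)\big)\ge
\nu\big(P(F^1,\dots,F^6)\big)-1-\nu(\Delta).
\]
If $P\ne0$ has degree at most $n$, some derivative of $P$ of order at most $n$
is a nonzero constant. Thus $\nu(P(F^1,\dots,F^6))\le n(1+\nu(\Delta))$.

The integrals $P(F^1,\dots,F^6)$ with $\deg P\le n$ therefore form a space of
dimension $\binom{n+6}6$, and their lowest terms span a space of the same
dimension. By Eq.~\eqref{test} and Theorem \ref{t1}, these lowest terms are
elements of $\cC$ of degree $O(n)$. Such elements span a space of dimension
$O(n^5)$. This contradiction proves the main result.

\begin{theorem}\label{t2}
Let $V_0<0$, and let $g$ be bounded and satisfy Eq.~\eqref{nr}. Then the lowest
term of every formal integral of Eq.~\eqref{gp} belongs to $\cC$, and
Eq.~\eqref{gp} has at most five independent formal integrals. In particular, it
has at most five independent analytic integrals.
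\end{theorem}

\head{Remark 1.}
Theorem \ref{t2} also excludes nonlinear and nonlocal reductions to the
standard NLS equation, on the line or on a circle. Consider holomorphic maps
$\mathcal T_t$ from a fixed ball about $0$ in $\Sigma^s\times\Sigma^s$ to the
Sobolev space $H^3\times H^3$. Assume that they are bounded uniformly in $t$,
that $\mathcal T_t(0)=0$, and that $d\mathcal T_0(0)$ has dense range. Then
they cannot take small solutions of Eq.~\eqref{gp} to solutions $(Q,Q^*)$ of
the NLS equation, under any change of time $T(t)$. Indeed, the first six NLS
integrals have the independent quadratic parts $\int Q^*\partial_X^jQ\,dX$,
$0\le j\le5$. They would pull back to six independent analytic integrals.

\head{Remark 2.}
The coupling may also depend on $x$, as in Ref.~\cite{zcl}. Let $\omega=1$, and
let $g(x,t)$ and each of its $x$-derivatives be bounded. Assume that, for each
$x$, the time average of $g(x,t)e^{-2imt}$ equals $\bar g\,\delta_{m0}$ for all
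$m\in\mathbb Z$, with a constant $\bar g\ne0$. At a finite point, the cubic
term of $\Phi^0_{-t}\circ\Phi_t$ divided by $t$ is bounded in $\cS\times\cS$.
Its Hermite coefficients converge to those of a nonzero multiple of the vector
field of $Z$, so it converges in $\cS\times\cS$. Equation \eqref{test} and
Theorem \ref{t2} follow as before.

\section{Explicit integrals of the GP equation}

Theorem \ref{t2} allows us to list all the integrals in two cases with
$V_0=-1$. The third case shows that it has no analogue for an expulsive
potential.

\head{Case I: Constant coupling $g\ne0$.}
Besides the integrals \eqref{three} we have the energy $H$. A fifth integral
comes from the standard Birkhoff construction. Consider the polynomials that
commute with $N$ and whose Hamiltonian vector fields are continuous polynomial
maps of $\cS\times\cS$ into itself. This class contains $\cZ$, and it is closed
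under brackets and under integration along $\Phi^0_t$. For $P$ in the class,
$P\circ\Phi_t^0$ has period $\pi$. The polynomials
\[
\langle P\rangle=\frac1\pi\int_0^\pi P\circ\Phi^0_t\,dt,\qquad
\chi=\frac1\pi\int_0^\pi t\,(P-\langle P\rangle)\circ\Phi^0_t\,dt
\]
satisfy $\{\langle P\rangle,E\}=0$ and $-i\{\chi,2E+N\}=P-\langle P\rangle$.
Successive Lie transformations therefore bring $H$ to a formal series
$2E+N-gZ/\sqrt{2\pi}+\cdots$ that commutes with $E$.

Transforming $E$ back, we obtain a formal integral $J$ with lowest term $E$.
The integral $2J+N-H$ has lowest term $gZ/\sqrt{2\pi}$. Thus each generator of
$\cC$ is the lowest term of an integral. By Theorem \ref{t2}, the lowest term
of any formal integral can be removed by subtracting a polynomial in these five
integrals. Repeating the subtraction gives the following result.

\begin{theorem}\label{t3}
For $V_0=-1$ and constant $g\ne0$, the formal integrals of Eq.~\eqref{gp} are
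exactly the formal power series in the five independent integrals $N$,
$e^{2it}\zeta_+$, $e^{-2it}\zeta_-$, $J$ and $H$.
\end{theorem}

\head{Case II: Periodic management with a generic period.}
Let $g(t)=\Gamma(\Omega t)$ with $\Omega>0$. Here $\Gamma$ is real, bounded and
$2\pi$-periodic, with Fourier coefficients $\Gamma_j$. Assume that
$\Gamma_0\ne0$ and that $\Gamma_j\ne0$ for infinitely many $j$. An example is
the two-step management of Ref.~\cite{kev} with nonzero mean. Put
$\cC_0=\C[N,\zeta_+,\zeta_-]$.

We first show that
\begin{equation}\label{Zm}
G\in\cC,\quad\{G,Z_m\}=0\ \text{ for some }m\ge3
\quad\Longrightarrow\quad G\in\cC_0 .
\end{equation}
We may take $G$ of a single degree and level. Denoting by $G_E$ and $G_Z$ the
partial derivatives with respect to the generators, we have
\[
2m\,G_EZ_m+G_Z\{Z_m,Z\}=0 .
\]
If $G_Z=0$, then $G_E=0$ and we are done, so suppose that $G_Z\neq0$. The
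principal part of $Z_m$ is a polynomial $z\in R_{2m}$ of degree two, formed
from the coefficients $C_{ab00}$. By Eq.~\eqref{red}, the principal part of
$\{Z_m,Z\}$ is $-Dz$. Principal parts multiply, and $w_1,p_1,\bL,\bD$ are
algebraically independent over $R$. Applying Eq.~\eqref{four} to $G_E$ and
$G_Z$, we find that $Dz$ is a constant multiple of $z$.

Now set the variables of odd index to zero, an operation that commutes with
$D$. The remaining quadratic coefficients of $z$ all have sign $(-1)^m$. They
include the coefficient of $w_2w_{2m-2}$, where $2m-2\ge4$. By Eq.~\eqref{D},
$Dz$ has a nonzero cubic part. This contradiction proves Eq.~\eqref{Zm}.

Next we use a category argument. In the degree-$d$ part of $\cC$, fix a
complement to the degree-$d$ part of $\cC_0$, and a norm on this complement.
Let $X_{d,n}$ be the set of $\Omega>0$ for which some unit vector $G$ of the
complement satisfies
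\[
\Big|\sum_mI_m(t)\{G,Z_m\}\Big|\le n
\]
for all $t\ge0$, at all Schwartz points of the unit ball of
$\Sigma^n\times\Sigma^n$. At a fixed time and point the sum is continuous in
$(\Omega,G)$. The unit sphere is compact, so $X_{d,n}$ is closed in
$(0,\infty)$. For $\Omega\in X_{d,n}$, division by $t$ gives
\begin{equation}\label{ressum}
\sum_m\bar g_m\{G,Z_m\}=0,\qquad\bar g_m=\lim_{t\to\infty}I_m(t)/t .
\end{equation}

The numbers $\Omega=4m/j$ with $m,j\ge1$ and $\Gamma_j\ne0$ are dense. They
remain dense if we require the numerator $m_0$ of $m/j$ in lowest terms to
exceed $d+2$, since this removes a locally finite subset of $(0,\infty)$. For
such an $\Omega$ we have $\bar g_m=\Gamma_j\ne0$, and $\bar g_{m'}=0$ unless
$m_0$ divides $m'$. The levels of $G$ lie between $-d/2$ and $d/2$, so distinct
nonzero terms of Eq.~\eqref{ressum} share no level. That equation would force
$\{G,Z_m\}=0$, contrary to Eq.~\eqref{Zm}. Hence $X_{d,n}$ is nowhere dense.

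Let $\Omega$ be irrational and lie outside every $X_{d,n}$. Then Eq.~\eqref{nr}
holds, so the lowest term $G$ of an analytic integral lies in $\cC$. The left
side of Eq.~\eqref{next} is bounded, uniformly in $t$, on the unit ball of some
$\Sigma^s\times\Sigma^s$. Elements of $\cC_0$ do not contribute to the right
side. The component of $G$ in the complement must therefore vanish, that is,
$G\in\cC_0$.

Repeated subtraction now expresses the integral as a power series in the three
integrals \eqref{three}. This series converges near zero. To see this, restrict
to $v=\varepsilon h_1$ and $u=u_0h_0+u_1h_1+u_2h_2$ with a small fixed
$\varepsilon\neq0$, where $N,\zeta_+,\zeta_-$ are linear coordinates. Baire's
theorem gives the following result.

\begin{theorem}\label{t4}
Let $V_0=-1$ and let $\Gamma$ be as above. For $\Omega$ in a dense $G_\delta$
subset of $(0,\infty)$, the analytic integrals of Eq.~\eqref{gp} with
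$g(t)=\Gamma(\Omega t)$ are exactly the convergent power series in $N$,
$e^{2it}\zeta_+$ and $e^{-2it}\zeta_-$.
\end{theorem}

\head{Case III: Expulsive potential.}
For $V_0=1$ small solutions scatter. This is known from the work of Carles
\cite{car}, and we recall the short argument for an arbitrary bounded $g$. By
Mehler's formula, $U(t)=e^{it(\partial_x^2+x^2)}$ maps $L^{4/3}$ to $L^4$ with
norm at most $C|\sinh2t|^{-1/4}$. This bound belongs to $L^2(\mathbb R)$.
Young's inequality and duality give global estimates $L^2\to L^4_{t,x}$ for
$U$, and $L^{4/3}_{t,x}\to L^4_{t,x}\cap L^\infty_tL^2_x$ for the Duhamel
operator. Picard iteration on $[t,\infty)$ thus converges on a ball of
$L^2\times L^2$ independent of $t$.

The limit $u^+=\lim_{\tau\to\infty}U(t-\tau)u(\tau)$ and its counterpart $v^+$
are uniformly bounded analytic functions of $(u(t),v(t))$, tangent to the
identity. They evolve by the linear flow. For a spectral projection $P$ of
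$\partial_x^2+x^2$, the quantity $\int v^+Pu^+dx$ is therefore an analytic
integral. Disjoint spectral intervals give infinitely many independent ones,
whether or not Eq.~\eqref{wtc} holds.

\head{Remark 3.}
We have not decided whether the series $J$ converges. For constant $g$ the
maximal number of independent analytic integrals is thus four or five.
Couplings of zero mean and couplings resonant with the trap violate
Eq.~\eqref{nr} and are not covered by Theorem \ref{t2}.

\medskip
To conclude, the WTC condition \eqref{wtc} identifies the couplings that admit
a point reduction to the NLS equation, but it does not determine the number of
conserved quantities. In an expulsive potential there are infinitely many for
every bounded coupling. In a trap there are at most five for every bounded
coupling satisfying Eq.~\eqref{nr}. In particular, the quasi-integrable
behaviour reported in Ref.~\cite{bland} does not come from a hidden hierarchy
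of conservation laws that are regular at $u=0$.

\end{document}
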